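\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Singlevalued and finitely valued solutions of partially integrable equations of order three and four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The meromorphic travelling waves of many nonintegrable equations are known, but this does not exclude other singlevalued waves, with essential singularities or natural boundaries. We exclude them for all autonomous equations $u^{(N)}=u^d+(\text{terms of lower weight})$ with $N=3$ or $4$ and $d\ge2$. This class contains the travelling wave reductions of the real Swift--Hohenberg, extended Fisher--Kolmogorov, Kawahara, Benney--Lin and Kuramoto--Sivashinsky equations. Every nonconstant solution either obeys a first order algebraic equation or has a movable branch point of infinite order. Every singlevalued solution is elliptic or degenerate elliptic. This answers a question of Conte and its fourth order analogue, raised by Conte, Ng and Wong.
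\end{abstract}

\section{Introduction}

A travelling wave of an autonomous evolution equation is a function of $z=x-ct$ which obeys an ordinary differential equation (ODE). In the nonintegrable case the general solution of this ODE is typically multivalued in the complex plane, and one looks for the particular solutions which are not. We have three examples in mind.

\begin{enumerate}
\item The Kuramoto--Sivashinsky (KS) equation
$\varphi_t+\nu\varphi_{xxxx}+b\varphi_{xxx}+\mu\varphi_{xx}+\varphi\varphi_x=0$.
With $\varphi=c+u(z)$, one integration gives
\begin{equation}\label{KS}
\nu u'''+bu''+\mu u'+\tfrac12u^2+A=0,\qquad \nu\ne0 .
\end{equation}
\item The Benney--Lin equation, which has the additional term $\gamma\varphi_{xxxxx}$ and is the Kawahara equation when $\mu=\nu=0$. It gives
\begin{equation}\label{BL}
\gamma u''''+\nu u'''+bu''+\mu u'+\tfrac12u^2+A=0,\qquad \gamma\neq0 .
\end{equation}
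\item The real Swift--Hohenberg ($a>0$) and extended Fisher--Kolmogorov ($a<0$) equations $\varphi_t+\varphi_{xxxx}+a\varphi_{xx}=P(\varphi)$, with $P$ a cubic or quintic polynomial. They give
\begin{equation}\label{SH}
u''''+au''-cu'=P(u).
\end{equation}
\end{enumerate}

Eremenko \cite{E} proved that every solution of (\ref{KS}) meromorphic in $\C$ is elliptic or \emph{degenerate elliptic}, that is, rational in $z$ or in one exponential. With the subequation method \cite{MC}, this yields their complete list \cite{C}. Meromorphic solutions have since been classified for the Kawahara equation \cite{DK}, the cubic Swift--Hohenberg equation \cite{CNW,KuS} and several other classes \cite{CMNW,ENZ}. First order subequations can be classified by means of Puiseux series \cite{D}. All these results assume meromorphy, or the existence of a subequation.

Without such an assumption, two questions were left open.
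\begin{enumerate}
\item[(i)] For generic parameters, is the sum of the Laurent series of (\ref{KS}) multivalued, or is it a new singlevalued function \cite[Section 7]{C}? Pad\'e approximants detected no branching, and the first possibility was judged unlikely.
\item[(ii)] Does the stationary cubic equation (\ref{SH}) have a singlevalued, nonmeromorphic solution, possibly with a natural boundary \cite[final remark]{CNW}?
\end{enumerate}
We show that the sum in (i) is infinitely branched and that the solution in (ii) does not exist. Both facts follow from one theorem, valid for all values of the parameters.

Section \ref{S2} states this theorem. Section \ref{S3} describes the solutions near a movable singularity. Section \ref{S4} proves the global fact on which the rest depends: every nonzero orbit of the simplified equation comes close to its pure power solution. Section \ref{S5} derives the subequation. We return to the examples in Section \ref{S6}, and list what is not covered in Section \ref{S7}.

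\section{Mathematical formulation and main result}\label{S2}

Fix $N\in\{3,4\}$ and an integer $d\ge2$, and put
\[
q=d-1,\qquad p=N/q .
\]
Give $u^{(j)}$ the weight $N+jq$, so that $u^{(N)}$ and $u^d$ both have weight $Nd$. We consider
\begin{equation}\label{eq}
u^{(N)}=u^d+Q(u,u',\dots,u^{(N-1)}),
\end{equation}
where $Q$ is any polynomial with constant complex coefficients whose monomials have weight less than $Nd$. All linear terms and all powers of $u$ below $u^d$ are allowed. Thus (\ref{KS})--(\ref{SH}) take this form after a rescaling of $u$.

The \emph{simplified equation}
\begin{equation}\label{simp}
v^{(N)}=v^d
\end{equation}
has the exact solutions
\begin{equation}\label{pure}
v=u_0\chi^{-p},\qquad \chi=z-z_0,\qquad u_0^{\,q}=(-1)^N(p)_N,
\end{equation}
where $(p)_j=p(p+1)\cdots(p+j-1)$. For $N=4$ it has the first integral
\[
H=v'v'''-\tfrac12v''^2-\frac{v^{d+1}}{d+1},\qquad\text{of weight }\rho=4(d+1).
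\]

A \emph{solution} means a germ together with all its analytic continuations. It is \emph{singlevalued} if it has at most one germ above each point of $\C$, and \emph{finitely valued} if the number of these germs is bounded. Nothing is assumed about its domain or its singularities.

We say that $u$ has a \emph{singularity of power type} at $z_0$ if one branch extends to every sector $|\arg\chi|<\theta$, $0<|\chi|<\epsilon(\theta)$, of the Riemann surface of $\log\chi$, with $u\sim u_0\chi^{-p}$ there. The singularity is \emph{algebraic} if this branch is a convergent Puiseux series. It has \emph{infinite order} if the determinations $u(z_0+e^{2\pi ij}\chi)$, $j\in\mathbb Z$, are pairwise distinct. One of these two cases always occurs. Indeed, if two determinations agree, then $u$ is a singlevalued function of a root of $\chi$ in a punctured disc, and it has polynomial growth there.

\begin{theorem}\label{main}
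Every nonconstant solution $u$ of (\ref{eq}) has a singularity of power type, and exactly one of the following holds.
\begin{enumerate}
\item[(a)] $u$ obeys a first order equation $F(u,u')=0$, with $F$ a nonzero polynomial.
\item[(b)] $u$ has a singularity of power type and of infinite order. In particular it is not finitely valued.
\end{enumerate}
In case (a), if $p$ is an integer, then $u$ is elliptic or degenerate elliptic. Moreover, one can take $\deg_{u'}F\le N$ if $N=3$, or if $N=4$ and (\ref{eq}) has a polynomial first integral whose part of highest weight is $H$.
\end{theorem}

A singlevalued function can have a singularity of power type only when $p$ is an integer. Hence:

\begin{corollary}\label{cor}
Every singlevalued solution of (\ref{eq}) is elliptic or degenerate elliptic. Nonconstant ones can exist only if $(N,d)$ is $(3,2)$, $(3,4)$, $(4,2)$, $(4,3)$ or $(4,5)$. In these five cases every other solution is infinitely branched.
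\end{corollary}

\section{Local separation of finite and infinite branching}\label{S3}

Write $U=(u,\dots,u^{(N-1)})\in\C^N$ for the jet of a solution. Its \emph{orbit} is the set of its jets at all points of all its branches. A solution with a bounded orbit is entire and bounded, hence constant. Put
\[
\delta_\lambda U=(\lambda^{N+jq}U_j)_{0\le j<N}\quad(\lambda\in\C^*),\qquad \|U\|=\max_j|U_j|^{1/(N+jq)} .
\]
The dilations $\delta_\lambda$ permute the orbits of (\ref{simp}), by $v(z)\mapsto\lambda^Nv(\lambda^qz)$. We call \emph{pure} the jets of the solutions (\ref{pure}). They are the dilates of the $N$ jets $(1,w^*)$ given by
\[
w_j^*=(-1)^j(p)_j\chi^{-j}\quad(1\le j<N),\qquad \chi^N=(-1)^N(p)_N .
\]

We use a weighted chart at infinity and a normal form, in the manner of Chiba \cite{Chiba}. Where $u\ne0$, write $U=\delta_{1/\tau}(1,w)$, so that $u=\tau^{-N}$. Equation (\ref{eq}) becomes
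\begin{equation}\label{chart}
\tau\frac{dw_j}{d\tau}=(N+jq)w_j-N\frac{w_{j+1}}{w_1}\quad(1\le j<N),\qquad
\frac{dz}{d\tau}=-\frac{N\tau^{q-1}}{w_1}.
\end{equation}
Here $w_N=1+\tau^{Nd}Q(\delta_{1/\tau}(1,w))$ is a polynomial, equal to $1$ at $\tau=0$. We regard $\tau\,d/d\tau$ as a vector field in the variables $(\tau,w)$. On $\tau=0$ it describes (\ref{simp}) modulo dilations, and it vanishes at the points $(0,w^*)$.

The Fuchs indices of (\ref{pure}) are the roots $r$ of $(p-r)_N=d\,(p)_N=(p+1)_N$. Apart from $-1$, they are
\begin{align*}
N=3:&\quad r_\pm=\tfrac12\Big(3p+4\pm i\sqrt{3(p+2)^2-4}\Big),\\
N=4:&\quad r_\pm=\tfrac12\Big(2p+3\pm i\sqrt{(2p+5)^2-10}\Big),\qquad r_0=2p+4 .
\end{align*}
Since $\chi$ is proportional to $\tau^q$ along (\ref{pure}), the eigenvalues of the vector field at $(0,w^*)$ are $1$, $\rho_\pm=qr_\pm$ and, for $N=4$, $qr_0=\rho$. From now on, anything involving $y_0$ or $h$ is to be omitted when $N=3$.

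\begin{lemma}\label{local}
Each point $(0,w^*)$ has a neighbourhood $B$, which is a polydisc in holomorphic coordinates $(\tau,y_+,y_-,y_0)$, with the following properties.
\begin{enumerate}
\item On $\tau=0$ the vector field is linear and diagonal, with eigenvalues $\rho_+,\rho_-,\rho$, and $y_0=H(1,w)$.
\item If an orbit of (\ref{eq}) contains $\delta_{1/\tau}(1,w)$ for some $(\tau,w)\in B$ with $\tau\ne0$, then the solution has a singularity of power type. If this singularity is algebraic, then $(\tau,w)$ lies on an \emph{arc}
\begin{equation}\label{arc}
y_+=y_-=0,\qquad y_0=h\tau^\rho\qquad(h\text{ constant}),
\end{equation}
and all the points of this arc in $B$ with $\tau\neq0$ belong to the orbit.
\end{enumerate}
\end{lemma}

\begin{proof}
The eigenvalues are distinct and have positive real parts. By the Poincar\'e--Dulac theorem \cite[Section 5]{IY}, a holomorphic change of coordinates therefore removes all nonresonant monomials. We have $\Re\rho_\pm>1$ and $\Im\rho_\pm\ne0$, and for $N=4$ we have $\rho_++\rho_-=\rho-q>\rho/2$. So the only resonances are $\rho=\rho\cdot1$ and $\rho=q\cdot1+\rho_++\rho_-$.

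The function $\tau$ is an eigenfunction with eigenvalue $1$. Such functions are unique up to a factor, so $\tau$ can be kept as a coordinate. The normal form is
\[
\tau\frac{dy_\pm}{d\tau}=\rho_\pm y_\pm,\qquad
\tau\frac{dy_0}{d\tau}=\rho y_0+\kappa\tau^\rho+\kappa'\tau^qy_+y_- .
\]
On $\tau=0$, the function $H(1,w)$ is an eigenfunction with eigenvalue $\rho$, because $H$ is a first integral of weight $\rho$. It is therefore a nonzero multiple of $y_0$, and we rescale $y_0$ to obtain property 1.

The solutions of the normal form are
\[
y_\pm=c_\pm\tau^{\rho_\pm},\qquad y_0=\tau^\rho\big(h+(\kappa+\kappa'c_+c_-)\log\tau\big).
\]
A small polydisc $|\tau|,|y_\pm|,|y_0|<\epsilon$ is preserved when $\tau$ tends to $0$ along a ray. Moreover $w\to w^*$ as $\tau\to0$ with $\arg\tau$ bounded. By (\ref{chart}), $z$ then has a limit $z_0$, and $\chi\sim-p\tau^q/w_1^*$. This is a singularity of power type. If it is algebraic, then $y_\pm$ and $y_0$ are Puiseux series in $\tau$, which forces $c_\pm=0$ and $\kappa=0$. The arc without its point $\tau=0$ is then a connected integral curve, so it lies in the orbit.
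\end{proof}

\section{Global behaviour of the simplified equation}\label{S4}

Lemma \ref{local} says nothing about an orbit which never enters one of the polydiscs $B$. The next result will show that only constant solutions behave in this way. We call \emph{cone} a closed subset of $\C^N$, not contained in $\{0\}$, which is invariant under the dilations and under the local complex flow of (\ref{simp}).

\begin{proposition}\label{key}
Every cone $M$ contains a pure jet.
\end{proposition}

For positive real solutions which blow up, convergence to (\ref{pure}) when $N=3,4$ is due to Astashova \cite{A}. For complex solutions, the difficulty is to find a suitable path of continuation. In the language of foliations, the proposition excludes exceptional minimal sets on a weighted projective surface. Our first step is the maximum principle argument familiar from that subject \cite{CLS,CR}.

\subsection{Reduction to a plane system}

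For $N=4$, we first show that $M\cap\{H=0\}$ is a cone. Otherwise compactness gives $\|V\|^\rho\le C|H(V)|$ on $M$. All orbits in $M$ are then bounded, hence constant. This is impossible, since $0$ is the only constant solution of (\ref{simp}). So we assume from now on that $H=0$ on $M$.

Put $n=N+q$. If $v$ does not vanish on $M\setminus\{0\}$, the dilation invariant function $|v'^N/v^n|$ attains its maximum there. By the maximum principle, $v'^N/v^n$ is constant along some solution. The constant is not zero, so this solution is of the form (\ref{pure}), and we are done. We may therefore assume that $M$ contains the orbit of a solution $v\not\equiv0$ with $v(0)=0$.

Where $vv'\ne0$, define
\begin{align*}
N=3:&\qquad \xi=\frac{2vv''}{v'^2},\qquad \eta=\frac{2v^n}{v'^3},\qquad \sigma=\frac32,\\
N=4:&\qquad \xi=\frac{3vv''}{2v'^2},\qquad \eta=\frac{3v^n}{2(d+1)v'^4},\qquad \sigma=\frac83 .
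\end{align*}
A dot will denote the derivative with respect to $s=\log v$. The function $X=vv''/v'^2$ obeys $\dot X=X-2X^2+v^2v'''/v'^3$. Eliminating $v'''$ by (\ref{simp}) when $N=3$, and by $H=0$ when $N=4$, we get in both cases
\begin{equation}\label{plane}
\dot\xi=\xi-\xi^2+\eta,\qquad \dot\eta=(n-\sigma\xi)\eta .
\end{equation}
(This is the classical reduction to a second order Emden--Fowler equation \cite{PZ}.) We shall only use the inequalities
\[
1<\sigma<4,\qquad n>\sigma+1 .
\]
They imply $n>2$ and $k:=n/\sigma>1$.

Let $K$ be the set of values of $(\xi,\eta)$ on $M\cap\{vv'\ne0\}$. It is invariant under the complex flow of (\ref{plane}). It is also closed in $\C\times\C^*$. Indeed, after the normalization $v=1$, the derivative $v'$ is determined by $\eta$ up to an $N$th root of unity, and the rest of the jet is a continuous function of $\xi$ and $v'$.

The fixed point $(k,k(k-1))$ corresponds to the pure jets, so we must show that it lies in $K$. We first prove that $K$ meets
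\[
\Sigma=\{(\xi,\eta):\ \xi\text{ real},\ \xi>0,\ \Re\eta>0\}.
\]

\subsection{From a zero of the solution to the set $\Sigma$}

Let $j<N$ be the order of the zero of $v$ at $z=0$. The case $N=4$, $j=2$ is excluded by $H=0$. Hence $\xi$ is holomorphic at $z=0$, with value $\xi_0=0$ if $j=1$ and $\xi_0=1$ if $j=N-1$. It is not constant, since $\eta\not\equiv0$.

Put $\omega=\dot\xi=\xi(1-\xi)+\eta$. If $\xi-\xi_0$ vanishes to order $l$ at $z=0$, then $\omega\sim(l/j)(\xi-\xi_0)$. Choose $z$ near $0$ so that $\xi-\xi_0$ is small and positive. Then $\Re\omega>0$. If $\xi_0=1$, the relation $\eta=\omega+\xi(\xi-1)$ shows that this point is in $\Sigma$.

If $\xi_0=0$, we have a point of $K$ with $0<\xi<1$ and $\Re\omega>0$. We continue it with $\xi$ as a real, increasing, independent variable. By (\ref{plane}),
\[
\frac{d\omega}{d\xi}=P_1-\frac{P_2}{\omega},\qquad
P_1=n+1-(\sigma+2)\xi,\qquad P_2=(n-\sigma\xi)\xi(1-\xi).
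\]
On $0<\xi<1$ we have $P_1>n-\sigma-1>0$ and $P_2>0$, and
\begin{equation}\label{reim}
\frac{d\Re\omega}{d\xi}=P_1-P_2\frac{\Re\omega}{|\omega|^2},\qquad
\frac{d\Im\omega}{d\xi}=P_2\frac{\Im\omega}{|\omega|^2}.
\end{equation}

\emph{First case: $\omega$ is not real.} Then $|\Im\omega|=|\Im\eta|$ increases. So $\omega$ and $\eta$ stay away from $0$, and the solution exists up to $\xi=1$. By (\ref{reim}), $\Re\omega$ has a positive derivative wherever $\Re\omega\le0$, so it remains positive. At $\xi=1$ we have $\eta=\omega$, and we are in $\Sigma$.

\emph{Second case: $\omega$ is real.} Then $\eta$ is real, and if $\eta>0$ we are already in $\Sigma$. If $\eta<0$, it decreases as long as $\omega>0$, because $d\eta/d\xi=(n-\sigma\xi)\eta/\omega$. Hence $\omega=\xi(1-\xi)+\eta$ reaches $0$ at some $\xi_*<1$. At this point of $K$ we have $\dot\xi=0$ and $\ddot\xi=-P_2(\xi_*)<0$. Along the complex trajectory through it,
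\[
\omega^2\sim-2P_2(\xi_*)(\xi-\xi_*).
\]
This trajectory thus contains a path on which $\xi>\xi_*$ is real and $\omega$ is not real. On this path $\Re\omega$ tends to $0$ as $\xi\to\xi_*$, and has a positive derivative wherever $\Re\omega\le0$. Therefore $\Re\omega>0$, and the first case applies.

\subsection{From the set $\Sigma$ to the fixed point}

Start from a point of $K\cap\Sigma$ and follow (\ref{plane}) for real $s\ge0$. Write $\xi=\xi_1+i\xi_2$ and $\eta=\eta_1+i\eta_2$, so that
\begin{gather*}
\dot\xi_1=\xi_1-\xi_1^2+\xi_2^2+\eta_1,\qquad \dot\xi_2=(1-2\xi_1)\xi_2+\eta_2,\\
\dot\eta_1=(n-\sigma\xi_1)\eta_1+\sigma\xi_2\eta_2,\qquad \frac{d|\eta|}{ds}=(n-\sigma\xi_1)|\eta| .
\end{gather*}
We use the following function, modelled on the Sonin--P\'olya function of linear oscillation theory \cite[Section 7.31]{Sz}:
\begin{equation}\label{g}
g=\frac{\eta_1-\frac\sigma2\xi_2^2}{|\eta|},\qquad
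\dot g=\frac{\sigma\xi_2^2}{2|\eta|}\big(n-2+(4-\sigma)\xi_1\big).
\end{equation}
Initially $g=g_0>0$. As long as $\xi_1\ge0$, we have $g\ge g_0$, hence $\eta_1>0$, and so $\dot\xi_1>0$ whenever $\xi_1=0$. Thus $\xi_1>0$ and $g\ge g_0$ for as long as the trajectory exists. In particular,
\begin{equation}\label{comp}
g_0|\eta|\le\xi_2^2+\eta_1\le(1+2/\sigma)|\eta| .
\end{equation}

We next show that the trajectory stays in a compact subset of $\C\times\C^*$. Put $T=e^s$ and $R=\exp\int_0^s\xi_1\,ds$. Then $R\ge1$ is increasing, and
\[
\xi_1=TR_T/R,\qquad |\eta|=|\eta(0)|\,T^nR^{-\sigma},\qquad T^2R_{TT}=(\xi_2^2+\eta_1)R .
\]
By (\ref{comp}), $R_{TT}$ lies between two positive multiples of $T^{n-2}R^{1-\sigma}$. Since $\sigma>1$, this gives $R_{TT}\le CT^{n-2}$, so the trajectory exists for all $s\ge0$. For $T\ge2$,
\[
R(T)\ge\int_1^T(T-T')R_{TT}(T')\,dT'\ge C^{-1}T^nR(T)^{1-\sigma}.
\]
Therefore $R\ge C^{-1}T^k$, and in turn $R_{TT}\le CT^{k-2}$. As $k>1$, we obtain $R_T\le CT^{k-1}$ and $R\le CT^k$. Hence $\xi_1$, $|\eta|$ and $1/|\eta|$ are bounded, and so is $\xi_2$ by (\ref{comp}).

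The limit set $\Lambda$ of the trajectory is thus a nonempty compact invariant subset of $K$. On $\Lambda$ we have $\xi_1\ge0$, and the monotone function $g$ is a positive constant. By (\ref{g}), $\xi_2=0$ on $\Lambda$. Then $\eta_2=\dot\xi_2=0$, and $\eta>0$.

On a trajectory contained in $\Lambda$, the positive function $Y=(k(k-1)/\eta)^{1/\sigma}$ satisfies $\dot Y=(\xi-k)Y$ and
\[
\ddot Y+(2k-1)\dot Y+k(k-1)(Y-Y^{1-\sigma})=0 .
\]
The energy $\frac12\dot Y^2+k(k-1)\int_1^Y(y-y^{1-\sigma})\,dy$ has derivative $-(2k-1)\dot Y^2$. So $\xi\equiv k$ on the limit set of this trajectory, which is therefore the point $(k,k(k-1))$. This point lies in $K$, and Proposition \ref{key} is proved. \qed

\section{Consequences of finite branching}\label{S5}

\subsection{Two lemmas}

\begin{lemma}\label{max}
Let $S\subset\C^N$ be closed and invariant under the flow of (\ref{eq}), the case $Q=0$ included. Suppose that a polynomial $F$ vanishes at the equilibria in $S$ and tends to $0$ at infinity on $S$. Then $F=0$ on $S$.
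\end{lemma}

\begin{proof}
Otherwise $|F|$ attains a positive maximum on $S$. By the maximum principle, $F$ is a nonzero constant on the orbit of that point. This orbit is then bounded, so it is an equilibrium, a contradiction.
\end{proof}

\begin{lemma}\label{rigid}
Let $M$ be a cone. Suppose that, for each $w^*$, all the points $(1,w)\in M$ close to $(1,w^*)$ satisfy $y_+(0,w)=y_-(0,w)=0$. Then every nonzero point of $M$ is pure.
\end{lemma}

\begin{proof}
Let $V\in M$ be nonzero and not pure. Apply Proposition \ref{key} to the closure of the union of the dilates of its orbit. Some such dilate contains a point $(1,w)$ with $w$ close to some $w^*$. Since $V$ is not pure, $w\ne w^*$. For $N=3$ this already contradicts the hypothesis.

For $N=4$ it shows that $H(1,w)=y_0\ne0$, so $H(V)\ne0$. Thus every nonzero point of $M\cap\{H=0\}$ is pure. Also, the closed invariant set $S=M\cap\{H=1\}$ is nonempty, and it contains no equilibrium.

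Put $\alpha=(p)_2^2/(p)_4>0$. The polynomial $\Phi=v''^2-\alpha v^{d+1}$ has weight $\rho$ and vanishes on the pure jets. Let $V_i\in S$ tend to infinity. After dilation to norm $1$, these points accumulate only on $M\cap\{H=0\}$, hence on pure jets. Along a subsequence, $V_i$ is therefore a dilate of $(1,w_i)$, where $w_i$ tends to some $w^*$ on the $y_0$-axis. Consequently
\[
\Phi(V_i)=\frac{\Phi(1,w_i)}{H(1,w_i)}=\frac{\Phi(1,w_i)}{y_0(0,w_i)}\longrightarrow\beta(w^*),
\]
a finite limit which depends only on $w^*$. By Lemma \ref{max}, the product $\prod_{w^*}(\Phi-\beta(w^*))$ vanishes on $S$.

So there is a nonconstant solution of (\ref{simp}) with $H=1$ and $\Phi=\beta$ constant. With $f=v^{d+1}$, this means
\[
v''^2=\alpha f+\beta,\qquad
v'v'''=E:=1+\frac\beta2+\Big(\frac\alpha2+\frac1{d+1}\Big)f .
\]
Differentiating the first relation twice gives
\begin{gather*}
2v''v'''=\alpha(d+1)v^dv',\\
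2v'''^2+2v^dv''=\alpha(d+1)\big(d\,v^{d-1}v'^2+v^dv''\big).
\end{gather*}
The first of these expresses $v'''^2$ and $v'^2$ as multiples of $E$. Substituting in the second and multiplying by $vv''$, we find
\[
E\cdot\big((d-1)\alpha f+2d\beta\big)=\big(2-\alpha(d+1)\big)\,f\,(\alpha f+\beta).
\]
As $f$ is not constant, this is an identity between polynomials in $f$. The left side has degree two. Its root $-2d\beta/((d-1)\alpha)$ must equal $0$ or $-\beta/\alpha$, so $\beta=0$. But then $E$ has a nonzero root and the right side has none. This contradiction proves the lemma.
\end{proof}

\subsection{The orbit at infinity}

We now prove Theorem \ref{main}. Let $L$ be the orbit of the nonconstant solution $u$. It is unbounded. Let $L_\infty$ be the set of all limits of sequences $\delta_{\epsilon_i}U_i$ with $U_i\in L$ and $\epsilon_i\to0$. It is closed, invariant under dilations, and not reduced to $0$.

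The function $\epsilon^Nu(z_1+\epsilon^qz)$ obeys an equation whose coefficients tend to those of (\ref{simp}) as $\epsilon\to0$; this is the scaling of Painlev\'e's $\alpha$-method. By continuous dependence on parameters, $L_\infty$ is invariant under the flow of (\ref{simp}), so it is a cone. By Proposition \ref{key} it contains some $(1,w^*)$. Hence $L$ meets the corresponding polydisc $B$, and $u$ has a singularity of power type by Lemma \ref{local}.

Cases (a) and (b) exclude each other, since the movable singularities of a first order algebraic ODE are algebraic \cite{P}. \emph{From now on we assume that (b) fails}, and we prove (a).

By Lemma \ref{local}, every point of $L$ in one of the polydiscs $B$ lies on an arc (\ref{arc}). Let $\mathcal A$ be the set of the pairs $(w^*,h)$ which occur. Passing to the limit, we see that $L_\infty$ satisfies the hypothesis of Lemma \ref{rigid}. So all its nonzero points are pure. This has two consequences.

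\begin{enumerate}
\item Every sequence of $L$ which tends to infinity has a subsequence $\delta_{1/\tau_i}(1,w_i)$ with $(\tau_i,w_i)\to(0,w^*)$ for some $w^*$. This holds for any choice of the roots $\tau_i=u^{-1/N}$, because a change of root only permutes the points $w^*$. So, outside a bounded set, $L$ is covered by the arcs of $\mathcal A$.
\item The values of $h$ are bounded. Otherwise the arcs would contain points with $y_0$ equal to a fixed small nonzero number and $\tau\to0$. Their limit would give a point of $L_\infty$ which is neither zero nor pure.
\end{enumerate}

\subsection{Finiteness of the number of arcs}

For $N=3$, the set $\mathcal A$ has at most three elements. For $N=4$, the parameter $h$ is a priori arbitrary. This is why the finiteness hypothesis of \cite{E} can fail at order four. We claim that $\mathcal A$ is nevertheless finite.

Let $F$ be a polynomial of weight at most $W$ in $u,u',u''$. On the surface $y_\pm=0$ of each polydisc,
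\[
F=\tau^{-W}\widehat F(\tau,y_0),\qquad \widehat F=\sum_{j,l\ge0}\widehat F_{jl}\,\tau^jy_0^l ,
\]
with $\widehat F$ holomorphic. Require that $\widehat F_{jl}=0$ whenever $j+\rho l\le W$, and that $F$ vanish at the equilibria of (\ref{eq}), of which there are at most $d$. These are $O(W^2)$ linear conditions on a space whose dimension grows like $W^3$. For large $W$ they have a solution $F\ne0$. By consequences 1 and 2, $F$ tends to $0$ at infinity on the closure of $L$. By Lemma \ref{max}, $F=0$ on $L$.

Suppose that infinitely many values of $h$ occur with the same $w^*$. We now take for $W$ the exact weight of $F$. For small $\tau\ne0$, the function $\widehat F(\tau,\cdot)$ vanishes at infinitely many points $h\tau^\rho$ of a compact subset of its disc. So $\widehat F\equiv0$. Setting $\tau=0$, we see that the part of highest weight $F_0(v,v',v'')\neq0$ of $F$ vanishes at the points $(1,w)$ of the $y_0$-axis.

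Let $Z$ be the Zariski closure in $\C^4$ of the set of dilates of these points. It is an irreducible cone, and it is not contained in $\{H=0\}$. Its function field is a differential field generated by $v$, in which $F_0(v,v',v'')=0$. Such a field has transcendence degree at most two, so $\dim Z=2$.

Near any point $w^*$, the slice $Z\cap\{v=1\}$ is therefore a finite union of branches of curves, each invariant under the linear field of Lemma \ref{local}. None of them lies in $\{y_0=0\}$, for otherwise $Z\cap\{H=0\}$ would have dimension two. If $y_+$ or $y_-$ were not identically zero on a branch, then $\rho_+/\rho$ or $\rho_-/\rho$ would be the ratio of the orders of vanishing of that coordinate and of $y_0$. This is impossible, since these ratios are not real.

So $Z$ satisfies the hypothesis of Lemma \ref{rigid}. Yet it contains points with $H\ne0$, which are neither zero nor pure. This contradiction proves that $\mathcal A$ is finite.

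\subsection{The first order subequation}

On each arc, a polynomial $F(u,u')$ of weight at most $W$ is a Laurent series in $\tau$ with a pole of order at most $W$. Require that $F$ tend to $0$ on each arc of $\mathcal A$ and vanish at the equilibria. These are $O(W)$ linear conditions on a space whose dimension grows like $W^2$. So some $F\ne0$ satisfies them, and $F(u,u')=0$ by Lemma \ref{max}. This proves (a).

\emph{The degree.} Take $F$ irreducible. The continuation of $u$ reaches all but finitely many points of the curve $F=0$. For a large value of $u$ and a fixed root $\tau$, each arc supplies one value of $u'$. By consequence 1, $\deg_{u'}F\le\#\mathcal A$. This is at most $3$ when $N=3$.

Let $N=4$, and let $I$ be a polynomial first integral whose part of highest weight is $H$. Its value on an arc is the coefficient of $\tau^0$ in $\tau^{-\rho}\widehat I(\tau,h\tau^\rho)$. Since $\widehat I(0,y_0)=y_0$, this value is $\widehat I_{\rho0}+h$. So $w^*$ determines $h$, and $\#\mathcal A\le4$.

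\emph{Integer $p$.} Each arc gives a convergent Puiseux series $u=\chi^{-p}\sum_j u_j\chi^j$. The smallest noninteger $j$ with $u_j\ne0$ would have to be a Fuchs index, and the real indices are integers. So these finitely many series are Laurent series.

Outside a bounded set, every point of $L$ is the jet of one of them at a point close to its pole. Hence there is $\epsilon>0$ such that every germ of $u$ extends meromorphically to the disc of radius $\epsilon$ about its base point. By the monodromy theorem, $u$ is meromorphic in $\C$. By the theorem of Briot and Bouquet (see \cite{P} and \cite[Theorem 1]{C}), a meromorphic solution of $F(u,u')=0$ is elliptic or degenerate elliptic. The proof of Theorem \ref{main} is complete. \qed

\section{Results on the three examples}\label{S6}

\subsection{The KS equation}

Here $(N,d)=(3,2)$ and $p=3$. The meromorphic solutions are listed in \cite[Section 3]{C}, and the list is complete by \cite{E}. Corollary \ref{cor} therefore answers question (i), for all parameters.

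\begin{corollary}
Every nonconstant solution of (\ref{KS}) is either one of the known elliptic, trigonometric or rational solutions, or has a branch point of infinite order. The sum of the Laurent series is infinitely branched, unless $b^2=16\mu\nu$ or the parameters take one of the four sets of values in the first three lines of \cite[Table 1]{C}.
\end{corollary}

The Laurent series has no branching at its own centre. The branch point is another singularity of its sum, which a local test at the pole does not see.

\subsection{The Benney--Lin and Kawahara equations}

Here $(N,d)=(4,2)$ and $p=4$. For all values of the parameters, every solution of (\ref{BL}) is elliptic, degenerate elliptic or infinitely branched. For the Kawahara equation there is a first integral, so subequations of degree at most four yield all the finitely valued solutions. These coincide with the meromorphic solutions studied in \cite{DK}.

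\subsection{The Swift--Hohenberg equation}

The same alternative holds for (\ref{SH}) with $P$ cubic ($p=2$) or quintic ($p=1$). In the cubic case one can say more.

\begin{corollary}
Let $P$ have degree three.
\begin{enumerate}
\item If $c=0$, the finitely valued solutions of (\ref{SH}) are exactly the meromorphic solutions determined in \cite{CNW}. No singlevalued solution has a natural boundary.
\item If $ac\ne0$, every nonconstant solution of (\ref{SH}) has a branch point of infinite order.
\end{enumerate}
\end{corollary}

\begin{proof}
The first statement is Corollary \ref{cor}. For the second, normalize $P=120u^3+b_1u+b_0$ by an affine change of $u$. A nonconstant solution without a branch point of infinite order has a pole, by Theorem \ref{main}. Substitution gives
\[
\pm u=\chi^{-2}+\frac a{60}+\frac c{180}\chi+u_4\chi^2-\frac{ac}{5400}\chi^3+\cdots,
\]
so $u'^2$ has residue $ac/450$. On the other hand, $cu'^2$ is the derivative of
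$u'u'''-\frac12u''^2+\frac a2u'^2-\int P(u)\,du$, so its residue is zero. Hence $ac^2=0$.
\end{proof}

The first statement answers question (ii). In the second, the obstruction to the existence of a pole is due to Kudryashov and Sinelshchikov \cite{KuS}. What is new is that it now applies to every solution: all moving fronts, pulses and periodic waves are infinitely branched.

\section{Summary and remaining problems}\label{S7}

For the equations (\ref{eq}) with integer $p$, the classes of solutions collapse:
\[
\text{elliptic or degenerate}=\text{meromorphic}=\text{singlevalued}=\text{finitely valued}.
\]
For every $p$, each finitely valued solution obeys a first order subequation. The subequation method is therefore complete for this class, without any assumption of meromorphy.

Three points are not settled here.
\begin{enumerate}
\item For $N=4$ without a first integral, we prove that the number of arcs is finite but give no explicit bound.
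\item Section \ref{S4} uses the reduction to a plane system, which is not available for $N\ge5$. A different approach is needed in high order, since for each $N\ge12$ and a suitable real exponent $d$ even positive solutions can blow up without following the power law \cite{AV}.
\item Equations for a complex amplitude, such as the complex Swift--Hohenberg equation, have different dominant terms and are not covered.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{A} I.~V. Astashova, Application of dynamical systems to the investigation of the asymptotic properties of solutions of higher-order nonlinear differential equations, J. Math. Sci. (N.Y.) \textbf{126} (2005) 1361--1391.

\bibitem{AV} I.~V. Astashova and M.~Yu. Vasilev, On nonpower-law behavior of blow-up solutions to Emden--Fowler type higher-order differential equations, International Workshop QUALITDE, Tbilisi (2018).

\bibitem{CLS} C. Camacho, A. Lins Neto and P. Sad, Minimal sets of foliations on complex projective spaces, Publ. Math. IH\'ES \textbf{68} (1988) 187--203.

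\bibitem{Chiba} H. Chiba, Kovalevskaya exponents and the space of initial conditions of a quasi-homogeneous vector field, arXiv:1407.1511.

\bibitem{C} R. Conte, Integration of partially integrable equations, arXiv preprint (April 2006).

\bibitem{CMNW} R. Conte, M. Musette, T.~W. Ng and C. Wu, Methods for exact solutions of nonlinear ordinary differential equations, arXiv:2503.00834.

\bibitem{CNW} R. Conte, T.~W. Ng and K.~K. Wong, Exact meromorphic stationary solutions of the real cubic Swift--Hohenberg equation, arXiv:1202.3579.

\bibitem{CR} M. Corr\^ea and F. Reis, Singularities in leaf closures on complex surfaces, arXiv:2611.12402.

\bibitem{D} M.~V. Demina, Classifying algebraic invariants and algebraically invariant solutions, Chaos Solitons Fractals \textbf{140} (2020) 110219.

\bibitem{DK} M.~V. Demina and N.~A. Kudryashov, From Laurent series to exact meromorphic solutions: the Kawahara equation, Phys. Lett. A \textbf{374} (2010) 4023--4029.

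\bibitem{E} A. Eremenko, Meromorphic traveling wave solutions of the Kuramoto--Sivashinsky equation, arXiv:nlin/0504053.

\bibitem{ENZ} A. Eremenko, T.~W. Ng and T. Zhang, Entire solutions of higher order Briot--Bouquet equations, arXiv:2610.20438.

\bibitem{IY} Yu. Ilyashenko and S. Yakovenko, \emph{Lectures on analytic differential equations}, American Mathematical Society, 2008.

\bibitem{KuS} N.~A. Kudryashov and D.~I. Sinelshchikov, Exact solutions of the Swift--Hohenberg equation with dispersion, arXiv:1112.5444.

\bibitem{MC} M. Musette and R. Conte, Analytic solitary waves of nonintegrable equations, Physica D \textbf{181} (2003) 70--79.

\bibitem{P} P. Painlev\'e, \emph{Le\c cons sur la th\'eorie analytique des \'equations diff\'erentielles}, Hermann, Paris, 1897.

\bibitem{PZ} A.~D. Polyanin and V.~F. Zaitsev, \emph{Handbook of exact solutions for ordinary differential equations}, 2nd ed., Chapman \& Hall/CRC, 2003.

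\bibitem{Sz} G. Szeg\H{o}, \emph{Orthogonal polynomials}, 4th ed., American Mathematical Society, 1975.

\end{thebibliography}

\end{document}
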